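\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\I}{\mathbf{1}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\te}[1]{\mathrm{e}^{#1}}
\newcommand{\ovl}{\overline}
\newcommand{\WH}{\widehat}
\newcommand{\WT}{\widetilde}
\newcommand{\exit}{\hfill$\square$}

\numberwithin{equation}{section}

\begin{document}

\title[The loss rate of a doubly reflected L\'evy process]{Buffer losses: the loss rate of every doubly reflected L\'evy process to within a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\ell(K)$ be the long-run rate at which work is lost by a queue with a buffer of size $K$ and an arbitrary integrable L\'evy input $X$. In the stable case we give a formula $L(K)$, built from the law of the stationary infinite-buffer workload $M$ and the limit law of the undershoot and overshoot of $-X$, such that $\ell(K)\le L(K)\le(1+P(M>K))\ell(K)$ for every $K>0$. Both inequalities are sharp, and no assumption is made on the tails of $X$. This determines the exact asymptotics of the loss rate of every stable L\'evy-driven queue, uniformly in the load if the variance is finite. In the critical and unstable cases we determine $\ell(K)$, to within a sharp factor of two, directly from the characteristic triplet. We also treat discounted losses at any load.
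\end{abstract}

\maketitle

\section{Introduction}

A server processes a stream of jobs. Unfinished work waits in a buffer of size $K>0$, and whatever does not fit is lost. Let $X(t)$ be the work offered by time $t$ minus the service capacity available by that time. For the M/G/1 queue, $X$ is a compound Poisson process with a negative drift. Here $X$ may be any L\'evy process with a finite mean $\mu\doteq E[X(1)]$. The content of an initially empty buffer is the two-sided reflection
\begin{equation}\label{eq:refl}
Q(t)=X(t)+A(t)-U(t)\in[0,K],\qquad t\ge0.
\end{equation}
The unused capacity $A$ and the lost work $U$ are non-decreasing, right-continuous and start from $0$, and the measures $\td A$ and $\td U$ are carried by $\{t:Q(t)=0\}$ and $\{t:Q(t)=K\}$ respectively. The basic performance measure of this system is the \emph{loss rate}
\begin{equation}\label{eq:ell}
\ell(K)\doteq\lim_{t\to\infty}E[U(t)]/t .
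\end{equation}
Background can be found in the survey~\cite{AAGP} and the books~\cite{APQ,DM}.

Suppose that the queue is stable, i.e.\ $\mu<0$. With an infinite buffer the stationary workload has the law of $M\doteq\sup_{t\ge0}X(t)$. Write $F(x)\doteq P(M\le x)$ and $\ovl F\doteq1-F$. Finding $F$ is a one-barrier problem, solved by the Wiener--Hopf factorisation. Finding $\ell(K)$ is a two-barrier problem, for which no comparable solution is available. It is therefore an old question how far $\ell(K)$ can be read off from the infinite-buffer queue. If $X$ has no negative jumps, the answer is the classical formula
\begin{equation}\label{eq:Takacs}
\ell(K)=|\mu|\,\ovl F(K)/F(K),
\end{equation}
which goes back to the work of Tak\'acs on the finite dam (see~\cite{Takacs,Zwart,Pistorius,AAGP}). In the presence of negative jumps, \eqref{eq:Takacs} can be wrong by an arbitrarily large factor.

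We show that the missing ingredient is the joint limit law of the undershoot and the overshoot, computed for reflected processes by Mijatovi\'c and Pistorius~\cite{MP}. Let $(\WH z,\WH Z)$ have this law for the dual process $-X$ (see~\eqref{eq:zZ} below) and put
\begin{equation}\label{eq:L}
L(K)\doteq|\mu|\,E\left[\frac{\ovl F(K+\WH Z)}{F(K\vee\WH z)}\right].
\end{equation}
Our main result, Theorem~\ref{thm:stable}, says that for \emph{every} stable input and \emph{every} buffer size
\begin{equation}\label{eq:main}
\frac{L(K)}{1+\ovl F(K)}\le\ell(K)\le L(K).
\end{equation}
Thus \eqref{eq:L} is never wrong by more than a factor of two, and its relative error is at most the probability that the infinite-buffer workload exceeds $K$. In particular $\ell(K)\sim L(K)$ as $K\to\infty$, whether the tails are light, heavy or irregular, and whether or not $X$ lives on a lattice. Neither inequality can be improved. For $\mu\ge0$, Theorem~\ref{thm:critical} gives a formula in terms of the characteristic triplet that is also correct to within a sharp factor of two.

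The results include the discrete-time finite dam $Q_{n+1}=\min\{(Q_n+\xi_{n+1})^+,K\}$ with IID steps distributed as $\xi$: take for $X$ the compound Poisson process with rate one and these jumps. If $E[\xi]<0$, then $\ell(K)$ is the mean loss per step, and \eqref{eq:main} holds with
\begin{equation}\label{eq:dam}
L(K)=\int_0^\infty P(M>K+y)\,P(M+\xi<-y\mid M\le K)\,\td y ,
\end{equation}
where $M$ and $\xi$ are independent.

The proof writes $\ell(K)$ as the mean of a decreasing function under the stationary law of $Q$. The quantity $L(K)$ is the mean of the same function under the law of $M$ given $M\le K$. The two laws may be far apart. However, a duality argument expresses $L(K)-\ell(K)$ and $\ell(K)$ through integrals against one common weight. These integrals can be compared using only the inequality $\ovl F(x+y)\ge\ovl F(x)\ovl F(y)$.

For inputs with jumps of both signs, the loss rate has so far been analysed one class at a time, as $K\to\infty$. Asmussen and Pihlsg\aa rd~\cite{AP} expressed $\ell(K)$ through the (generally unknown) stationary law of $Q$ and found its asymptotics under Cram\'er's condition; see~\cite{Pihlsgard} for random walks. Subexponential inputs were treated by Jelenkovi\'c~\cite{Jelenkovic} in discrete time and, under additional moment or regularity conditions, by Andersen~\cite{Andersen} in continuous time. Andersen and Asmussen~\cite{AA} dealt with centred inputs of finite variance or with regularly varying tails of index in $(1,2)$. Approximations of the loss by infinite-buffer quantities were proposed for related models in, among others, \cite{MT,KS}. Non-asymptotic bounds are known for Markovian arrivals~\cite{CPR} and for the number of crossings of a strip~\cite{LL}. The closely related truncated variation of a L\'evy process is estimated in~\cite{BLM} through two-sided exit quantities, with upper and lower bounds that refer to different values of $K$. We know of no earlier formula that gives the exact asymptotics of $\ell(K)$ for all stable inputs, or that gives $\ell(K)$ from one-barrier data up to a universal constant.

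Section~\ref{sec:main} contains the statements and Section~\ref{sec:proofs} the proofs. A pathwise lemma is proved in Appendix~\ref{app}.

\section{The loss rate}\label{sec:main}

Throughout, $X$ is a L\'evy process with $X(0)=0$, $E[|X(1)|]<\infty$, mean $\mu$, Gaussian variance $\sigma^2$ and L\'evy measure $\nu$. Let $\WH\nu$ be the restriction to $(0,\infty)$ of the L\'evy measure of $-X$, and set
$$
\ovl\nu_+(y)\doteq\nu((y,\infty)),\qquad\ovl\nu_-(y)\doteq\WH\nu((y,\infty)),\qquad I_\pm(x)\doteq\int_x^\infty\ovl\nu_\pm(y)\,\td y .
$$
If $\mu<0$, we define the law of $(\WH z,\WH Z)$ by
\begin{equation}\label{eq:zZ}
P\big[(\WH z,\WH Z)\in\td u\otimes\td v\big]=\frac{F(u)}{|\mu|}\,\WH\nu(u+\td v)\,\td u,\qquad u,v>0,
\end{equation}
and place the remaining mass at $(0,0)$. The function $F$ is a multiple of the renewal function of the ascending ladder heights of $X$. So in the non-lattice case \eqref{eq:zZ} is the limit law in~\cite[Thm.~1]{MP} for the process $-X$, and the atom accounts for continuous passage. The proofs use only the definition~\eqref{eq:zZ}.

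\begin{Thm}\label{thm:stable}
Let $\mu<0$. Then the measure in~\eqref{eq:zZ} has mass at most one, and with $L$ given by~\eqref{eq:L},
$$
\frac{L(K)}{1+\ovl F(K)}\le\ell(K)\le L(K)\qquad\text{for every }K>0.
$$
\end{Thm}

In the critical and unstable cases the triplet alone suffices. Put
$$
\Sigma(K)\doteq\sigma^2+\int(y^2\wedge K^2)\,\nu(\td y),\qquad G(K)\doteq\frac{\Sigma(K)}{2K}+\max\{I_+(K),\ \mu+I_-(K)\}.
$$

\begin{Thm}\label{thm:critical}
Let $\mu\ge0$. Then
$$
G(K)/2\le\ell(K)\le G(K)\qquad\text{for every }K>0.
$$
If $\mu=0$ and either $\Sigma$ or $I_++I_-$ is positive and slowly varying at infinity, then $\ell(K)\sim G(K)$ as $K\to\infty$.
\end{Thm}

Theorem~\ref{thm:stable} is the limiting case of a transient result that holds at any load. For $r>0$ let $e_r$ be an independent exponential time of rate $r$. Let $F_r$ be the distribution function of $M_r\doteq\sup_{t\le e_r}X(t)$ and $\ovl F_r\doteq1-F_r$. The discounted loss rate is
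$$
\ell_r(K)\doteq rE\Big[\int_0^\infty\te{-rt}\,\td U(t)\Big]=rE[U(e_r)].
$$
Define
\begin{align}
a_r&\doteq rE[M_r]-\mu-\int_0^\infty F_r(u)\ovl\nu_-(u)\,\td u,\label{eq:a}\\
L_r(K)&\doteq a_r\frac{\ovl F_r(K)}{F_r(K)}+\int_0^\infty\ovl F_r(K+y)\,E\big[r+\ovl\nu_-(M_r+y)\,\big|\,M_r\le K\big]\,\td y.\label{eq:Lr}
\end{align}

\begin{Thm}\label{thm:disc}
For any $\mu\in\mathbb R$, $r>0$ and $K>0$ we have $a_r\in[0,\infty)$ and
$$
\frac{L_r(K)}{1+\ovl F_r(K)}\le\ell_r(K)\le L_r(K).
$$
\end{Thm}

The first corollary gives the large-buffer asymptotics. It also decides exactly when two common approximations are valid: that the loss rate is proportional to $\ovl F(K)$, and that losses are caused by single big jobs.

\begin{Cor}\label{cor:asymp}
Let $\mu<0$, assume that $-X$ is not a subordinator, and let $K\to\infty$.

\noindent{\rm(i)} We have $\ell(K)\sim|\mu|\,E[\ovl F(K+\WH Z)]$.

\noindent{\rm(ii)} Suppose that $X$ has negative jumps. Then $\ell(K)/\ovl F(K)$ converges if and only if there is $\gamma\in[0,\infty]$ with $\ovl F(K+y)/\ovl F(K)\to\te{-\gamma y}$ for all $y>0$. The limit is $|\mu|E[\te{-\gamma\WH Z}]$, read as $|\mu|P(\WH Z=0)$ if $\gamma=\infty$.

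\noindent{\rm(iii)} Suppose that $I_+(x)>0$ for all $x$. Then $\ell(K)\sim I_+(K)$ if and only if $1\wedge I_+$ is the tail of a subexponential distribution.
\end{Cor}

The second corollary shows that \eqref{eq:L} stays asymptotically exact in heavy traffic, where $\ovl F(K)$ is not small.

\begin{Cor}\label{cor:unif}
Let $X$ have mean zero and finite positive variance. For $c>0$ let $\ell^{(c)}$ and $L^{(c)}$ be the functions \eqref{eq:ell} and \eqref{eq:L} for the input $X(t)-ct$. For every $\varepsilon>0$ there is $K_0$ such that
$$
(1-\varepsilon)L^{(c)}(K)\le\ell^{(c)}(K)\le L^{(c)}(K)\qquad\text{for all $K\ge K_0$ and all $c>0$.}
$$
\end{Cor}

\noindent{\bf Remarks.} (i) Both bounds in Theorem~\ref{thm:stable} are sharp. If $X$ has no negative jumps, then $\WH z=\WH Z=0$, and $\ell=L$ by~\eqref{eq:Takacs}. Next let $X$ be compound Poisson with $\nu=p\delta_1+\delta_{-1}$, $0<p<1$, and let $K<1$. Then $P(M\ge n)=p^n$ for integers $n\ge0$, and $Q$ is a Markov chain on $\{0,K\}$ with stationary mass $p/(1+p)$ at $K$. Hence
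$$
\ovl F(K)=p,\qquad\ell(K)=(1-K)p+\frac{Kp^2}{1+p},\qquad L(K)=(1-K)p+Kp^2 .
$$
As $K\uparrow1$ we get $L(K)/\ell(K)\to1+p$. So the factor $1+\ovl F(K)$ is optimal for each value of $\ovl F(K)$.

\noindent(ii) In Theorem~\ref{thm:critical} the upper bound is attained by driftless Brownian motion, and the lower bound by the example in (i) with $p=K=1$. For centred processes with one-sided jumps, $1/\ell$ is a renewal function and the bounds reduce to Erickson's inequality~\cite{Erickson}. The last assertion of the theorem covers the boundary indices $2$ (with infinite variance) and $1$, which lie outside~\cite{AA}. If $\mu>0$, then $\ell(K)-\mu$ is the long-run rate of $A$, which is the loss rate for the input $-X$. Theorem~\ref{thm:stable} then determines this correction as well.

\noindent(iii) Suppose $E[\te{\gamma X(1)}]=1$ for some $\gamma>0$ and $\mu<0$. Then $\ovl F(K)\le\te{-\gamma K}$, so $\ell(K)\le|\mu|/(\te{\gamma K}-1)$ for all $K$. Whenever Cram\'er's estimate $\ovl F(K)\sim C_\gamma\te{-\gamma K}$ holds with $C_\gamma>0$ (see~\cite{BD}), Corollary~\ref{cor:asymp} gives $\ell(K)\sim|\mu|C_\gamma E[\te{-\gamma\WH Z}]\te{-\gamma K}$. This is the asymptotic result of~\cite{AP}, with the constant in product form. Corollary~\ref{cor:asymp}(ii) applies equally in the convolution-equivalent setting of~\cite{KKM}. Part~(iii) removes the side conditions in~\cite{Andersen} and supplies the converse.

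\noindent(iv) Integrability is no real restriction. If $E[X(1)^+]=\infty$, then $\ell(K)=\infty$. Otherwise, truncating the negative jumps at any size $b\ge K$ changes neither $Q$ nor $U$ and makes $X$ integrable.

\section{Proofs}\label{sec:proofs}

\subsection{Setting}
We fix $K>0$ and write $[w]\doteq\min\{w^+,K\}$. The following representation identifies $U$ with an upward truncated variation. It is essentially known (cf.~\cite{LG}), and a proof is included in the appendix.

\begin{Lemma}\label{lem:path}
{\rm(i)} For any c\`adl\`ag path $X$ with $X(0)=0$, the solution of~\eqref{eq:refl} satisfies
\begin{equation}\label{eq:UTV}
U(t)=\sup\sum_{i=1}^k\big(X(t_i)-X(s_i)-K\big),
\end{equation}
the supremum being over $k\ge0$ and $0\le s_1<t_1\le s_2<\dots\le s_k<t_k\le t$. If $U'$ is the loss for the path $X(s+\cdot)-X(s)$, then
\begin{equation}\label{eq:split}
U(s)+U'(t)\le U(s+t)\le U(s)+U'(t)+K.
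\end{equation}

\noindent{\rm(ii)} The limit in~\eqref{eq:ell} exists, is finite, and $\ell(K)t-K\le E[U(t)]\le\ell(K)t$ for all $t\ge0$. In particular $\ell_r(K)\to\ell(K)$ as $r\downarrow0$.
\end{Lemma}

By right-continuity, the times in~\eqref{eq:UTV} may be restricted to any dense subset of $[0,t]$, provided that this set contains $t$ or that $X$ is continuous at $t$.

Since $E[\sup_{t\le1}|X(t)|]<\infty$ (see~\cite[Thm.~25.18]{Sato}), we have $E[M_r]<\infty$ for $r>0$. If $\mu<0$ we also write $F_0=F$. The strong Markov property at the first passage above $x$, together with the lack of memory of $e_r$, gives
\begin{equation}\label{eq:NWU}
\ovl F_r(x+y)\ge\ovl F_r(x)\ovl F_r(y),\qquad x,y\ge0.
\end{equation}
Hence $F_r$ is subadditive. As $F_r(\infty)=1$, it follows that $F_r(x)>0$ for all $x>0$.

\subsection{Compound Poisson input}
The next lemma is the core of the argument.

\begin{Lemma}\label{lem:CP}
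If $X$ is a compound Poisson process, then $a_r=0$ and the inequalities of Theorem~\ref{thm:disc} hold.
\end{Lemma}

\begin{proof}
Let $\lambda$ be the total mass of $\nu$ (an atom at $0$ is allowed). In this proof we write $M$, $F$ and $Q$ for $M_r$, $F_r$ and $Q(e_r)$. Note that $\ovl F(x)=1$ for $x<0$, and set $\ovl F(\infty)\doteq0$. Put
$$
q\doteq\ovl F(K),\qquad J\doteq[0,K),\qquad j(x)\doteq P(Q>x),\qquad\Lambda\doteq\WH\nu+r\delta_\infty .
$$
The measure $\Lambda$ on $(0,\infty]$ treats discounting as a downward jump of infinite size.

The number of jumps before $e_r$ is geometric. Conditioning on the last jump in the case of $Q$, and on the first in the case of $M$, we obtain for measurable $f$ of at most linear growth
\begin{align}
(r+\lambda)E[f(Q)]&=rf(0)+\int E\big[f([Q+y])\big]\,\nu(\td y),\label{eq:statQ}\\
(r+\lambda)E[f(M)]&=rf(0)+\int E\big[f((M+y)^+)\big]\,\nu(\td y).\label{eq:statM}
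\end{align}
The choice $f(x)=x$ in~\eqref{eq:statM} gives
$$
rE[M]-\mu=\int E[(M+y)^-]\,\nu(\td y)=\int_0^\infty F(u)\ovl\nu_-(u)\,\td u,
$$
that is, $a_r=0$. Define
$$
\mathcal Bf(x)\doteq(r+\lambda)f(x)-\int f(x-y)\,\nu(\td y).
$$
The choice $f=\I_{(x,\infty)}$ in \eqref{eq:statQ} and \eqref{eq:statM} gives
\begin{equation}\label{eq:harm}
\mathcal Bj=0\ \text{ on }J,\qquad\mathcal B\ovl F=0\ \text{ on }[0,\infty).
\end{equation}

\emph{Step 1: the loss as a functional of the lower barrier.} Let $\Phi(x)\doteq\int_{K-x}^\infty\ovl F(v)\,\td v$ for $x\in\mathbb R$. Integrating the second identity in~\eqref{eq:harm} over $[K-x,\infty)$ yields
$$
(r+\lambda)\Phi(x)=\int\Phi(x+y)\,\nu(\td y),\qquad x\le K.
$$
Moreover, for every real $w$,
$$
\Phi([w])=\Phi(w)-(w-K)^++\int_0^{w^-}\ovl F(K+v)\,\td v .
$$
By the compensation formula, $\ell_r(K)=\int E[(Q+y-K)^+]\,\nu(\td y)$. Therefore \eqref{eq:statQ} with $f=\Phi$ reduces to $\ell_r(K)=E[H(Q)]$, where
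$$
H(z)\doteq\int_0^\infty\ovl F(K+v)\big(r+\ovl\nu_-(z+v)\big)\,\td v=\int\Lambda(\td b)\int_0^{(b-z)^+}\ovl F(K+v)\,\td v .
$$
Since $a_r=0$, we also have $L_r(K)=E[H(M)\mid M\le K]$.

For $z\in[0,K]$ we can write $H(z)=H(K)+\int_z^Kh(x)\,\td x$, where
\begin{align}
H(K)&=\int_{(K,\infty]}\Lambda(\td b)\int_K^b\ovl F(y)\,\td y,\label{eq:HK}\\
h(x)&\doteq\int_{(x,\infty)}\ovl F(K+b-x)\,\WH\nu(\td b)\ \le\ q\,\ovl\nu_-(x).\label{eq:h}
\end{align}
Introduce two bounded functions, both vanishing outside $J$:
$$
f_1\doteq1-j-\I_{[K,\infty)},\qquad f_2\doteq(1-q)j-(\ovl F-q)^+ .
$$
As $P(M>x\mid M\le K)=(\ovl F(x)-q)^+/(1-q)$, Fubini's theorem gives
\begin{equation}\label{eq:two}
\ell_r(K)=H(K)+\int_Jhf_1\,\td x,\qquad(1-q)\big(L_r(K)-\ell_r(K)\big)=\int_Jhf_2\,\td x.
\end{equation}

\emph{Step 2: duality.} We have $\mathcal B1=r$ and $(\ovl F-q)^+=\ovl F-q+(q-\ovl F)^+$, and the last term vanishes on $(-\infty,K]$. So \eqref{eq:harm} shows that, for $x\in J$,
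\begin{equation}\label{eq:Bf}
\mathcal Bf_1(x)=\Lambda([K-x,\infty]),\qquad\mathcal Bf_2(x)=\int_{[K-x,\infty]}\big(q-\ovl F(x+b)\big)\,\Lambda(\td b)\ge0.
\end{equation}
Consider the adjoint equation
$$
\omega(x)=\frac1{r+\lambda}\Big(h(x)+\int_{\{y:\,x+y\in J\}}\omega(x+y)\,\nu(\td y)\Big),\qquad x\in J.
$$
Its right-hand side defines a contraction in the supremum norm. By~\eqref{eq:h}, $h(x)\le q\,\nu(\{y:x+y<0\})$, so this contraction preserves the set of measurable functions with values in $[0,q]$. Hence there is a solution with
\begin{equation}\label{eq:omega}
0\le\omega\le q.
\end{equation}
Translation invariance of Lebesgue measure gives $\int_Jhf\,\td x=\int_J\omega\,\mathcal Bf\,\td x$ for every bounded measurable $f$ that vanishes outside $J$. Thus \eqref{eq:two} becomes
\begin{equation}\label{eq:dual}
\begin{split}
\ell_r(K)&=H(K)+\int_J\omega\,\mathcal Bf_1\,\td x,\\
(1-q)\big(L_r(K)-\ell_r(K)\big)&=\int_J\omega\,\mathcal Bf_2\,\td x .
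\end{split}
\end{equation}
The last integral is non-negative, which proves $\ell_r(K)\le L_r(K)$.

\emph{Step 3: comparison.} By~\eqref{eq:NWU}, $q-\ovl F(2K)\le q(1-q)$. Hence \eqref{eq:Bf} implies, for $x\in J$,
\begin{equation}\label{eq:cmp}
\mathcal Bf_2(x)\le q(1-q)\,\mathcal Bf_1(x)+\int_{(K,\infty]}\big(\ovl F(2K)-\ovl F(x+b)\big)^+\,\Lambda(\td b).
\end{equation}
Let $g(y)\doteq\ovl F(y\vee2K)$. For $y\ge K$, a second application of \eqref{eq:NWU} gives
$$
g(y)-g(y+K)\le\ovl F(y)-\ovl F(y+K)\le(1-q)\ovl F(y).
$$
Consequently, for $K<b<\infty$,
\begin{align*}
\int_0^K\big(\ovl F(2K)-\ovl F(x+b)\big)^+\td x&=\int_0^K\big(g(x+K)-g(x+b)\big)\,\td x\\
&=\int_K^b\big(g(y)-g(y+K)\big)\,\td y\le(1-q)\int_K^b\ovl F(y)\,\td y .
\end{align*}
By monotone convergence the resulting inequality also holds for $b=\infty$. Now multiply \eqref{eq:cmp} by $\omega$ and integrate over $J$. Using \eqref{eq:omega} and \eqref{eq:HK} for the last term, we find
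$$
\int_J\omega\,\mathcal Bf_2\,\td x\le q(1-q)\Big(\int_J\omega\,\mathcal Bf_1\,\td x+H(K)\Big).
$$
In view of~\eqref{eq:dual}, this says that $L_r(K)-\ell_r(K)\le q\,\ell_r(K)$.
\end{proof}

\subsection{Proofs of the theorems}

\subsubsection{Proof of Theorem~\ref{thm:disc}}
Let $\Pi_1\subset\Pi_2\subset\cdots$ be Poisson point processes on $(0,\infty)$ of rates $1,2,\dots$, independent of $(X,e_r)$. The number of points of $\Pi_n$ before $e_r$ is geometric. Given this number, the increments of $X$ between successive points (starting from time $0$) are independent copies of $X(e_{n+r})$. So the sampled sequence has the law of the successive positions, before $e_r$, of a compound Poisson process with jump measure and mean
$$
\nu^n\doteq nP(X(e_{n+r})\in\cdot\,),\qquad\mu^n=n\mu/(n+r).
$$
We mark the quantities belonging to this process by a superscript $n$. The union of the $\Pi_n$ is dense and $X$ is continuous at $e_r$, almost surely. Hence the maxima of the sampled sequences satisfy $M^n\uparrow M_r$, and so
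$$
\I_{\{M^n\le K\}}\to\I_{\{M_r\le K\}},\qquad\ovl F^n(x)\uparrow\ovl F_r(x)\quad\text{for every }x.
$$
By \eqref{eq:UTV} and monotone convergence, $\ell^n_r(K)\uparrow\ell_r(K)$. In view of Lemma~\ref{lem:CP}, it remains to prove that $a_r\in[0,\infty)$ and $L_r^n(K)\to L_r(K)$.

At each continuity point $y>0$ of $\ovl\nu_-$ we have $t^{-1}P(X(t)<-y)\to\ovl\nu_-(y)$ as $t\downarrow0$ (see~\cite[Cor.~8.9]{Sato}). Averaging over $t$ and using monotonicity in $y$, we get $\ovl\nu^n_-(y_n)\to\ovl\nu_-(y)$ whenever $y_n\to y$. It also follows that $\sup_n\ovl\nu^n_-(\varepsilon)<\infty$ for each $\varepsilon>0$. Next write $X=X'+X''$, where $X''$ is the sum of the jumps of modulus larger than $b$. Then $E[X'(t)^2]\le C_b(t+t^2)$ for a finite constant $C_b$, and
$$
\int_R^\infty\ovl\nu^n_-(y)\,\td y=nE\big[(X(e_{n+r})+R)^-\big]\le\frac{3C_b}R+\int_{|y|>b}|y|\,\nu(\td y).
$$
As $b$ is arbitrary, the left-hand side tends to $0$ as $R\to\infty$, uniformly in $n$.

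For $y>0$ put
$$
w^n(y)\doteq E[\ovl\nu_-^n(M^n+y)],\qquad w_K^n(y)\doteq E[\ovl\nu_-^n(M^n+y);\,M^n\le K],
$$
and define $w$ and $w_K$ in the same way from $\ovl\nu_-$ and $M_r$. By bounded convergence, $w^n(y)\to w(y)$ and $w_K^n(y)\to w_K(y)$ for all but countably many $y$. Since $w_K^n\le w^n\le\ovl\nu_-^n$, both limits also hold in $L^1(\varepsilon,\infty)$ for each $\varepsilon>0$. As $a_r^n=0$,
$$
\int_0^\infty w^n(y)\,\td y=rE[M^n]-\mu^n\longrightarrow rE[M_r]-\mu .
$$
Further, $\int_0^\infty w\,\td y=\int_0^\infty F_r\ovl\nu_-\,\td u$. So Fatou's lemma shows that $w$ is integrable and $a_r\in[0,\infty)$, and we obtain $\int_0^\varepsilon w^n\,\td y\to a_r+\int_0^\varepsilon w\,\td y$. The differences $w^n-w_K^n\le\ovl\nu_-^n(K)$ are uniformly bounded, whence
$$
\int_0^\varepsilon w_K^n(y)\,\td y\longrightarrow a_r+\int_0^\varepsilon w_K(y)\,\td y .
$$
For $y\le\varepsilon$ we have $\ovl F^n(K+\varepsilon)\le\ovl F^n(K+y)\le\ovl F_r(K)$. Letting $n\to\infty$ and then $\varepsilon\downarrow0$, and using the right-continuity of $\ovl F_r$, we conclude that
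$$
\int_0^\infty\ovl F^n(K+y)w_K^n(y)\,\td y\longrightarrow a_r\ovl F_r(K)+\int_0^\infty\ovl F_r(K+y)w_K(y)\,\td y .
$$
Finally, $F^n(K)\to F_r(K)>0$ and $\int_K^\infty\ovl F^n\,\td y\to\int_K^\infty\ovl F_r\,\td y$. Hence $L_r^n(K)\to L_r(K)$.\exit

\subsubsection{Proof of Theorem~\ref{thm:stable}}
Take $e_r=e_1/r$, so that $M_r\uparrow M<\infty$ and $F_r\downarrow F$ pointwise as $r\downarrow0$. The variables $n^{-1}\sup_{t\le n}X(t)$ tend to $0$. They are uniformly integrable, being dominated by averages of IID integrable variables. Hence $E[\sup_{s\le t}X(s)]=o(t)$ and $rE[M_r]\to0$. By Theorem~\ref{thm:disc} the function $F_1\ovl\nu_-$ is integrable, so dominated convergence in~\eqref{eq:a} gives
$$
a_r\longrightarrow a_0\doteq|\mu|-\int_0^\infty F(u)\ovl\nu_-(u)\,\td u\ \ge0 .
$$
Thus the measure in \eqref{eq:zZ} has mass $1-a_0/|\mu|\le1$.

For $r\le1$ the function $y\mapsto E[\ovl\nu_-(M_r+y);M_r\le K]$ is dominated by the integrable function $E[\ovl\nu_-(M_1+y)]$. It converges to $E[\ovl\nu_-(M+y);M\le K]$ outside a countable set. Also $r\int_K^\infty\ovl F_r\,\td y\le rE[M_r]\to0$. Therefore $L_r(K)$ converges to
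\begin{equation}\label{eq:L0}
\frac1{F(K)}\Big(a_0\ovl F(K)+\int_0^\infty\ovl F(K+v)\,E[\ovl\nu_-(M+v);\,M\le K]\,\td v\Big).
\end{equation}
By Fubini's theorem, as measures in $v>0$,
$$
E[\ovl\nu_-(M+v);\,M\le K]\,\td v=\int_0^\infty F(u\wedge K)\,\WH\nu(u+\td v)\,\td u .
$$
Since $F(u\wedge K)/F(K)=F(u)/F(K\vee u)$, the expression \eqref{eq:L0} equals $L(K)$. The theorem now follows from Theorem~\ref{thm:disc} and Lemma~\ref{lem:path}(ii). For compound Poisson input $a_0=0$, and \eqref{eq:L0} gives~\eqref{eq:dam}.\exit

\subsubsection{Proof of Theorem~\ref{thm:critical}}
Let $\WT X$ be obtained from $X$ by replacing each jump $y$ by $(-K)\vee(y\wedge K)$. Its mean is $\WT\mu=\mu-I_+(K)+I_-(K)$ and its variance is $\Sigma(K)$. Denote its L\'evy measure, lost work and loss rate by $\WT\nu$, $\WT U$ and $\WT\ell$. A jump of modulus at least $K$ takes $Q$ to a barrier from any position. So $Q$ is unchanged, $U(t)=\WT U(t)+\sum_{s\le t}(\Delta X(s)-K)^+$, and
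\begin{equation}\label{eq:trunc}
\ell(K)=\WT\ell+I_+(K).
\end{equation}

Let $\delta=2^{-n}$ and $\xi\doteq\WT X(\delta)$. The Markov chain $x\mapsto[x+\xi]$ is Feller on $[0,K]$, so it has a stationary law. Let $W$ have this law and be independent of $\xi$. Put
$$
W'\doteq[W+\xi],\qquad\alpha\doteq(W+\xi)^-,\qquad\beta\doteq(W+\xi-K)^+ .
$$
For integer $t$ let $U^\delta(t)$ be the loss of the chain in $t/\delta$ steps when it starts from $0$. Starting from $W$ instead amounts to inserting an initial step of size $W$, which causes no loss. So \eqref{eq:split} gives
$$
E[U^\delta(t)]\le tE[\beta]/\delta\le E[U^\delta(t)]+K .
$$
By \eqref{eq:UTV}, $E[U^\delta(t)]\uparrow E[\WT U(t)]$ as $n\to\infty$. Since $t$ is arbitrary, $E[\beta]/\delta\to\WT\ell$.

Stationarity gives $E[\beta]-E[\alpha]=E[\xi]$. For the upper bound we take second moments, as in~\cite{Pihlsgard,AP}. From $(W+\xi)^2\ge W'^2+2K\beta$ we get
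\begin{equation}\label{eq:up}
(E[\xi])^+\le E[\beta]\le(E[\xi])^++E[\xi^2]/(2K).
\end{equation}
For the lower bound, note that $|W+\xi-x|=|W'-x|+\alpha+\beta$ for every $x\in[0,K]$. Substitute for $x$ an independent copy $W''$ of $W$. As $D\doteq W-W''$ is symmetric and independent of $\xi$,
$$
E[\alpha+\beta]=E\big[|D+\xi|-|D|\big]=E\big[(|\xi|-|D|)^+\big].
$$
For $y>0$ the function $x\mapsto P(x\le W\le x+y)$ has integral $y$ and vanishes outside $[-y,K]$. By the Cauchy--Schwarz inequality,
$$
E\big[(y-|D|)^+\big]=\int P(x\le W\le x+y)^2\,\td x\ge\frac{y^2}{K+y}.
$$
Hence
\begin{equation}\label{eq:low}
2E[\beta]\ge E[\xi]+E\Big[\frac{\xi^2}{K+|\xi|}\Big].
\end{equation}

Differentiating the characteristic function of $\xi$ twice shows that the finite measures $\delta^{-1}y^2P(\xi\in\td y)$ converge weakly to $\sigma^2\delta_0(\td y)+y^2\WT\nu(\td y)$. Divide \eqref{eq:up} and \eqref{eq:low} by $\delta$, let $n\to\infty$ and use~\eqref{eq:trunc}. With $I\doteq I_++I_-$ we obtain
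\begin{gather}
\max\{I_+(K),\mu+I_-(K)\}\le\ell(K)\le G(K),\label{eq:up2}\\
\ell(K)\ge\frac{\mu+I(K)}2+\frac{\sigma^2}{2K}+\frac12\int\frac{y^2\,\WT\nu(\td y)}{K+|y|}\ge\frac{\mu+I(K)}2+\frac{\Sigma(\varepsilon K)}{2(1+\varepsilon)K}\label{eq:low2}
\end{gather}
for every $\varepsilon\in(0,1]$. The last step uses that $y^2/(K+y)$ increases in $y>0$. For $\mu\ge0$ the choice $\varepsilon=1$ gives $\ell(K)\ge G(K)/2$.

Now let $\mu=0$ and $T\doteq\ovl\nu_++\ovl\nu_-$. If $\Sigma$ is slowly varying, then $\frac34K^2T(K)\le\Sigma(K)-\Sigma(K/2)=o(\Sigma(K))$. Karamata's theorem gives $I(K)=o(\Sigma(K)/K)$, and $\ell\sim G$ follows from \eqref{eq:low2} on letting $\varepsilon\downarrow0$. If $I$ is slowly varying, then $\frac12KT(K)\le I(K/2)-I(K)=o(I(K))$. Karamata's theorem gives $\Sigma(K)=\sigma^2+2\int_0^KyT(y)\,\td y=o(KI(K))$, and $\ell\sim G$ follows from~\eqref{eq:up2}.\exit

\subsection{Proofs of the corollaries}

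\subsubsection{Proof of Corollary~\ref{cor:asymp}}
(i) Here $\ovl F$ is strictly positive. The claim follows from Theorem~\ref{thm:stable}, because $F(K)\le F(K\vee\WH z)\le1$ and $F(K)\to1$.

(ii) On $(0,\infty)$ the variable $\WH Z$ has the density $f(y)=E[\ovl\nu_-(M+y)]/|\mu|$, which is positive near $0$. By (i), the ratio $\ell(K)/\ovl F(K)$ converges if and only if
$$
R(K)\doteq\int_0^\infty\frac{\ovl F(K+y)}{\ovl F(K)}f(y)\,\td y
$$
does. Dominated convergence gives the sufficiency of the condition and the value of the limit.

Conversely, suppose $R(K)\to c$. If $c=0$, the monotonicity of $\ovl F$ shows that the condition holds with $\gamma=\infty$. Let $c>0$. By Helly's theorem, every sequence tending to infinity has a subsequence $K_n$ along which $\ovl F(K_n+x)/\ovl F(K_n)$ converges for all $x\ge0$. The limit $u(x)\in[0,1]$ satisfies $u(0)=1$ and
$$
\int_0^\infty u(x+y)f(y)\,\td y=c\,u(x),\qquad x\ge0.
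$$
The left-hand side is continuous in $x$, so $u$ is continuous. By the Lau--Rao theorem~\cite{LR}, a non-negative continuous solution of such an equation, with a non-zero absolutely continuous kernel, is a multiple of an exponential function. So $u(x)=\te{-\gamma x}$ with $\gamma\ge0$. The equation $\int_0^\infty\te{-\gamma y}f(y)\,\td y=c$ determines $\gamma$, so the limit does not depend on the subsequence.

(iii) We first show that either condition makes $I_+$ long-tailed, i.e.\ $I_+(K-1)\sim I_+(K)$. This is standard for subexponential tails. Suppose $\ell\sim I_+$. By the compensation formula, $E[U(t)]\ge\int_0^tE[I_+(K-Q(s))]\,\td s$. The reflected process is monotone in its starting point, so $P(Q(s)\ge1)\ge P(Q(1)\ge1)$ for $s\ge1$. Further, $Q(1)\ge X(1)$ on the event $\{U(1)=0\}$, whose probability tends to one as $K\to\infty$. With $p\doteq\frac12P(X(1)\ge1)>0$ we thus have, for large $K$,
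$$
\ell(K)\ge I_+(K)+p\big(I_+(K-1)-I_+(K)\big).
$$
Hence $I_+$ is long-tailed, which we assume from now on.

Let $S$ be the random walk obtained by observing $X$ at its jumps of modulus larger than $1$. Let $\lambda$ be the rate of these jumps, $\xi$ a step of $S$, and $S^*\doteq\sup_{n\ge0}S_n\le M$. Then $E[\xi]=\mu/\lambda$. The step $\xi$ is a big jump plus an independent variable with a finite exponential moment. Convolution with such a variable does not change the asymptotics of a long-tailed function, so $E[(\xi-x)^+]\sim I_+(x)/\lambda$. For a random walk with negative mean and long-tailed integrated tail, the following are known (see~\cite{Korshunov} and~\cite[Ch.~5]{FKZ}), here expressed through $I_+$:
\begin{itemize}
\item[(a)] $\liminf_{x\to\infty}P(S^*>x)/I_+(x)\ge1/|\mu|$;
\item[(b)] $P(S^*>x)\sim I_+(x)/|\mu|$ if and only if $1\wedge I_+$ is a subexponential tail.
\end{itemize}

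If $\ell\sim I_+$, then part (i) gives, for each fixed $y>0$,
$$
|\mu|P(\WH Z\le y)\ovl F(K+y)\le(1+o(1))I_+(K+y).
$$
Letting $y\to\infty$ we get $\limsup_{x\to\infty}\ovl F(x)/I_+(x)\le1/|\mu|$. Since $S^*\le M$, subexponentiality follows from (a) and (b).

Conversely, assume subexponentiality. By Doney's decomposition~\cite{Doney}, $M$ has the law of $S^*+M'$, where $M'$ is independent of $S^*$ and distributed as the supremum of $X$ before its first big jump. As $M'$ has a finite exponential moment, (b) yields $\ovl F\sim I_+/|\mu|$. In particular $\ovl F$ is long-tailed, and part (i) gives $\ell\sim|\mu|\ovl F\sim I_+$.\exit

\subsubsection{Proof of Corollary~\ref{cor:unif}}
Put $\theta\doteq2/\mathrm{Var}(X(1))$ and $M^{(c)}\doteq\sup_{t\ge0}(X(t)-ct)$. We use three classical facts. The first is Kingman's bound $E[M^{(c)}]\le1/(\theta c)$. The second is the heavy-traffic limit $P(cM^{(c)}>y)\to\te{-\theta y}$ as $c\downarrow0$, for $y>0$ (for both see~\cite{APQ,DM,KBZ}). The third is that a Brownian motion with variance $2/\theta$ and drift $-m\le0$, reflected in $[0,1]$, has loss rate $B(m)\doteq m/(\te{\theta m}-1)$, where $B(0)\doteq1/\theta$ (see~\cite[Ch.~5]{Harrison}).

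It suffices to prove $\ell^{(c)}(K)\ge(1-o(1))L^{(c)}(K)$ along any sequence of pairs $(c,K)$ with $K\to\infty$ and $cK\to m\in[0,\infty]$. Write $F$ for the distribution function of $M^{(c)}$. If $m=\infty$, then $\ovl F(K)\le1/(\theta cK)\to0$ and Theorem~\ref{thm:stable} applies.

Let $m<\infty$, so that $c\to0$. By~\eqref{eq:L}, $KL^{(c)}(K)\le cK\ovl F(K)/F(K)$. If $m>0$, this bound tends to $B(m)$. If $m=0$, the subadditivity of $F$ gives, for each $\eta>0$,
$$
\frac{cK}{F(K)}\le\frac{\eta+cK}{F(\eta/c)}\longrightarrow\frac{\eta}{1-\te{-\theta\eta}},
$$
and the right-hand side tends to $B(0)$ as $\eta\downarrow0$. In both cases $\limsup KL^{(c)}(K)\le B(m)$.

On the other hand, Lemma~\ref{lem:path}(ii) gives $K\ell^{(c)}(K)\ge t^{-1}E[U(K^2t)/K]$ for each $t>0$. Here $U(K^2t)/K$ is the functional \eqref{eq:UTV}, with buffer size $1$, of the process $s\mapsto X(K^2s)/K-cKs$. The finite-dimensional laws of this process converge to those of the Brownian motion above. Restrict \eqref{eq:UTV} to a finite grid of times, apply Fatou's lemma, refine the grid, and finally let $t\to\infty$. This yields $\liminf K\ell^{(c)}(K)\ge B(m)>0$, which completes the proof.\exit

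\appendix
\section{Proof of Lemma~\ref{lem:path}}\label{app}

(i) For $s<t$, equation \eqref{eq:refl} gives $X(t)-X(s)-K\le U(t)-U(s)$. So the supremum in~\eqref{eq:UTV} is at most $U(t)$.

For the converse put $\rho_0\doteq0$ and
$$
\tau_i\doteq\inf\{s\ge\rho_{i-1}:Q(s)=K\},\qquad\rho_i\doteq\inf\{s\ge\tau_i:Q(s)=0\},\qquad i\ge1.
$$
As $Q$ is c\`adl\`ag, these infima are attained when finite, and only finitely many $\tau_i$ lie in $[0,t]$. For each such $i$ consider the non-empty sets
$$
C_i\doteq\{s\in[\rho_{i-1},\tau_i):Q(s)=0\},\qquad D_i\doteq\{s\in[\tau_i,\rho_i)\cap[0,t]:Q(s)=K\}.
$$
On $[0,t]$ the measure $\td U$ is carried by the union of the $D_i$. Given $\varepsilon>0$, choose $s_i\in C_i$ and $t_i\in D_i$ such that $\td A(C_i\cap(s_i,\infty))<\varepsilon$ and $\td U(D_i\cap(t_i,\infty))<\varepsilon$. For this, take the largest element of the set if there is one, and otherwise a point close to its supremum. Then
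$$
X(t_i)-X(s_i)-K=\td U((s_i,t_i])-\td A((s_i,t_i])\ge\td U(D_i)-2\varepsilon .
$$
Summing over $i$ and letting $\varepsilon\downarrow0$ proves~\eqref{eq:UTV}.

The first inequality in~\eqref{eq:split} follows by concatenating families of intervals. For the second, at most one interval of a family has $s$ in its interior, and splitting it at $s$ lowers the sum by $K$.

(ii) Consider the successive times at which $X$ has moved by more than $K/2$ since the previous such time. They form a renewal process, whose counting function $N(t)$ is integrable. Freezing $X$ between these times changes the path by at most $K/2$. So by~\eqref{eq:UTV}, $U(t)$ is at most the total variation of the frozen path, and hence
$$
U(t)\le KN(t)+\sum_{s\le t}|\Delta X(s)|\,\I_{\{|\Delta X(s)|>K/2\}}.
$$
Thus $u(t)\doteq E[U(t)]$ is finite and non-decreasing. By~\eqref{eq:split}, $u$ is superadditive and $u+K$ is subadditive. Fekete's lemma gives
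$$
\lim_{t\to\infty}\frac{u(t)}t=\sup_{t>0}\frac{u(t)}t=\inf_{t>0}\frac{u(t)+K}t ,
$$
which proves the stated bounds. Integrating them against $r^2\te{-rt}\,\td t$ yields $\ell(K)-rK\le\ell_r(K)\le\ell(K)$.\exit

\end{document}
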